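\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}
\usepackage[algo2e,ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\assign}{\leftarrow}
\newcommand{\HP}{\textsc{HiddenPermutation}}
\newcommand{\LO}{\textsc{LeadingOnes}}

\begin{document}

\title{The Query Complexity of the Hidden Permutation Game:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a guessing game in which a string $z\in\{0,1\}^n$ and an ordering $\pi$ of its positions are hidden. A guess $x\in\{0,1\}^n$ is compared with $z$ in the order $\pi$, and the player is told how many positions match before the first mismatch. In black-box optimization, this is the \LO{} problem. Afshani, Agrawal, Doerr, Doerr, Larsen, and Mehlhorn proved that finding $(z,\pi)$ takes $\Theta(n\log n)$ queries deterministically and $\Theta(n\log\log n)$ queries with randomization.

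We give a short, self-contained proof of their theorem. The randomized upper bound comes from a strategy with a single update rule, and the randomized lower bound from a weighted form of Kraft's inequality.
\end{abstract}

\section{Introduction}

The \emph{query complexity} of a search problem is the number of questions one has to put to an oracle in order to determine a hidden object. In \emph{black-box optimization}, the hidden object is a function, a question is an evaluation, and one wants to find a maximum. Counting the bits in an answer often gives the right complexity. This paper is about a natural problem for which that count is off by a factor of $\log\log n$.

\subsection{Problem Description and Summary of Results}

Write $[n]:=\{1,\dots,n\}$. In the \HP{} problem, the \emph{secret} consists of a string $z\in\{0,1\}^n$ and a permutation $\pi$ of $[n]$. The \emph{score} of a query $x\in\{0,1\}^n$ is
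\[
f_{z,\pi}(x):=\max\{s\in\{0,\dots,n\}\mid x_{\pi(j)}=z_{\pi(j)}\text{ for all }j\le s\}\,,
\]
and the task is to identify the secret from the scores. We reprove the main result of Afshani, Agrawal, Doerr, Doerr, Larsen, and Mehlhorn~\cite{AAD13,AAD19}:
\begin{compactenum}[(1)]
\item deterministic strategies need $\Theta(n\log n)$ queries (Section~\ref{sec:det});
\item randomized strategies need $\Theta(n\log\log n)$ queries in expectation (Sections~\ref{sec:upper} and~\ref{sec:lower}).
\end{compactenum}
As in their work, both strategies run in (expected) polynomial time. Statement~(1) already had a short proof, which we condense. Our contribution is the proof of~(2).

The strategy in~\cite{AAD19} moves candidate sets through a recursive hierarchy of levels with prescribed capacities. It has two reduction subroutines, a mechanism for recovering from failures, and a separate final phase. Ours repeats one kind of step, in which every candidate set is mutated at its own rate and the set responsible for the score has its rate lowered.

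The lower bound in~\cite{AAD19} determines the conditional distribution of the secret and then estimates the expected change of an additive potential through a long case analysis. We give each node of the decision tree a product weight and show that the children of a node together weigh at most five times as much as the node. This needs only the inequality $\ln y\le y-1$ and a telescoping sum.

\subsection{Origin of the Problem and Related Work}

The game is a relative of Mastermind, whose query complexity was studied by Erd\H{o}s and R\'enyi~\cite{ER63} and by Chv\'atal~\cite{Chv83}. For Mastermind with $n$ positions and $n$ colors, Martinsson and Su~\cite{MS24} showed that the linear information-theoretic bound is tight.

The functions $f_{z,\pi}$ are the images of the benchmark function \LO{}~\cite{Rud97} under the symmetries of the hypercube. Droste, Jansen, and Wegener~\cite{DJW06} showed that the complexity is linear if $\pi$ is known. For unknown $\pi$, Doerr et al.~\cite{DJK11} obtained $O(n\log n)$ by binary search, and Doerr and Winzen~\cite{DW12} improved this to $O(n\log n/\log\log n)$. Quadratic lower bounds hold for restricted classes of algorithms~\cite{LW12,DL18}. We know of no earlier proof of either bound in~(2) other than that of Afshani et al.

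Several of our ingredients come from their paper~\cite{AAD19}. For the upper bound, these are the use of disjoint candidate sets that shrink doubly exponentially, the simultaneous flipping of random subsets of these sets, and the test in Lemma~\ref{lem:test}. For the lower bound, they are the notion of an active set and the disjointness of active sets. Moreover, the logarithmic factors in our weight are an exponentiated version of their potential. Doerr and Winzen~\cite{DW12} already used independent bit flips, together with the fact that a score says nothing about the flips at later positions. The observation behind Lemma~\ref{lem:sets}(iii) is standard for \LO{}; see~\cite{DJW06,DL18}. We prove each of these facts where we need it.

\section{Preliminaries}

We write $f$ for $f_{z,\pi}$ and $\log$ for the binary logarithm. For $U\subseteq[n]$, the string $x\oplus U$ is $x$ with the positions in $U$ flipped.

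A \emph{deterministic strategy} is a decision tree that stops only when a single secret is consistent with the scores received. Its complexity is its largest number of queries on any secret. A \emph{randomized strategy} is a random deterministic strategy, and its complexity is its largest expected number of queries on any secret.

Once $z$ is known, the $n$ queries $z\oplus\{i\}$ reveal $\pi$, because $f(z\oplus\{\pi(j)\})=j-1$. Both of our strategies build $z$ by means of the following two-query test.

\begin{lemma}\label{lem:test}
Let $s\in[n]$, let $f(x)\ge s-1$, and let $U\subseteq[n]$ contain none of $\pi(1),\dots,\pi(s-1)$. Then $\pi(s)\in U$ if and only if exactly one of $f(x)$ and $f(x\oplus U)$ is at least $s$.
\end{lemma}

\begin{proof}
Both strings agree with $z$ at $\pi(1),\dots,\pi(s-1)$. So each has score at least $s$ precisely if it agrees with $z$ at $\pi(s)$.
\end{proof}

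\section{Deterministic Complexity}\label{sec:det}

The arguments in this section are those of~\cite{DJK11,AAD19}.

\begin{theorem}
\HP{} has deterministic query complexity $\Theta(n\log n)$.
\end{theorem}

\begin{proof}
For the \emph{upper bound}, suppose that we know $\pi(1),\dots,\pi(s-1)$ and a string $x$ with $f(x)\ge s-1$. Binary search with Lemma~\ref{lem:test} finds $\pi(s)$ in $O(\log n)$ queries. Flipping this position if necessary gives $f(x)\ge s$, and we continue with $s+1$.

For the \emph{lower bound}, let $D(n)$ denote the complexity, let $n\ge3$, and let $y$ be the first query of a strategy. An adversary maintains a set $V$, initially $[n]$. A query splits $V$ into the positions where it agrees with $y$ and those where it does not. The adversary replaces $V$ by the larger part, answering $1$ if this is the agreeing part and $0$ otherwise. The first query leaves $V$ unchanged, so after $\lfloor\log n\rfloor$ queries $V$ still contains two distinct positions $a,b$.

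Every secret with $\pi(1)=a$, $\pi(2)=b$, $z_a=y_a$, and $z_b\ne y_b$ is consistent with all answers. In particular, the strategy has not stopped. These secrets form a copy of the problem on the other $n-2$ positions: the score of a query is either known in advance or is two plus the score of its restriction. Hence $D(n)\ge\lfloor\log n\rfloor+D(n-2)$, which gives $D(n)=\Omega(n\log n)$.
\end{proof}

\section{The Randomized Strategy}\label{sec:upper}

A randomized strategy can go on to $\pi(s+1)$ long before it has located $\pi(s)$.

\begin{theorem}\label{thm:upper}
For every secret, Algorithm~\ref{alg} identifies $(z,\pi)$ with an expected number of $O(n\log\log n)$ queries and in expected polynomial time.
\end{theorem}

\subsection{Description of the Strategy}

The strategy has \emph{stages} $s=1,\dots,n$. During stage $s$ it holds a string $x$ and candidate sets $V_1,\dots,V_{s-1}\subseteq[n]$ with the following invariants:
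\begin{compactenum}[(1)]
\item $f(x)\ge s-1$;
\item the sets $V_j$ are pairwise disjoint, and $\pi(j)\in V_j$ for all $j<s$.
\end{compactenum}
Each set $V_j$ has an integer \emph{exponent} $a_j\ge2$ and a \emph{rate} $p_j:=2^{-a_j}$.

\begin{algorithm2e}[h]
$x\assign(0,\dots,0)$\;
\For{$s=1,\dots,n$}{
  \While{$\pi(s)\in V_1\cup\dots\cup V_{s-1}$}{
    For each $j<s$, let $F_j$ contain each element of $V_j$ independently with probability $2^{-a_j}$\;
    $j\assign 1+f\bigl(x\oplus(F_1\cup\dots\cup F_{s-1})\bigr)$\;
    \textbf{if} $j<s$ \textbf{then} $V_j\assign F_j$ and $a_j\assign\lfloor3a_j/2\rfloor$\;
  }
  $V_s\assign[n]\setminus(V_1\cup\dots\cup V_{s-1})$ and $a_s\assign2$\;
  \textbf{if} $f(x)<s$ \textbf{then} $x\assign x\oplus V_s$\;
}
Query $x\oplus\{i\}$ for all $i\in[n]$\;
\caption{The randomized strategy. The while-condition is tested by applying Lemma~\ref{lem:test} to $U=[n]\setminus(V_1\cup\dots\cup V_{s-1})$.}
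\label{alg}
\end{algorithm2e}

An iteration of the while-loop is a \emph{round}. If it finds $j<s$, we say that $V_j$ is \emph{hit}. By the invariants, this happens exactly if $j$ is the least index with $\pi(j)\in F_j$. So a round preserves the invariants and, conditional on everything before the round,
\begin{equation}\label{eq:hit}
\Pr[V_j\text{ is hit}]=p_j\prod_{i<j}(1-p_i)\,.
\end{equation}
When the loop ends, the new set $V_s$ contains $\pi(s)$, and the update of $x$ ensures $f(x)\ge s$. After stage $n$ we thus have $x=z$, and the last line reveals $\pi$.

The idea of the analysis is that a set of rate $p$ contains a given later position with probability only $O(p^2)$. If the rates have a large sum, hits are likely, and $O(\log\log n)$ hits make the rate of a set negligible. If the rates have a small sum, the stage is about to end.

\subsection{Proof of Theorem~\ref{thm:upper}}

A run with $N$ rounds asks at most $3N+3n$ queries, so we bound $\E[N]$. In stage $s$, let $R:=\sum_{j<s}p_j$. A round is \emph{busy} if it starts with $R>1/2$, and \emph{quiet} otherwise.

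Call a hit \emph{useful} if the set had rate at least $1/(8n)$, that is, exponent at most $\log(8n)$. Since $\lfloor3a/2\rfloor-1\ge\frac32(a-1)$, a set that has been hit $h$ times has exponent at least $1+(3/2)^h$. Each set therefore receives at most $H:=1+\log_{3/2}\log(4n)$ useful hits in the whole run.

By~\eqref{eq:hit}, a busy round produces a hit with probability $1-\prod_{j<s}(1-p_j)\ge1-e^{-1/2}>3/8$. It produces a hit that is not useful with probability at most $n\cdot1/(8n)=1/8$. So every busy round produces a useful hit with conditional probability at least $1/4$. Summing over all rounds shows that the expected number of busy rounds is at most $4nH$. Lemma~\ref{lem:quiet} below bounds the quiet rounds, and we obtain
\[
\E[N]\le4nH+32n=O(n\log\log n)\,.
\]

As for the running time, a coin of bias $2^{-a}$ is simulated by tossing fair coins until the first tail or the $a$th head, which takes at most two tosses on average. An exponent $a$ is updated only after $a$ heads have been seen, so these tosses pay for the update. All other work is polynomial per query.\qed

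\subsection{Quiet Rounds}

\begin{lemma}\label{lem:quiet}
The expected number of quiet rounds in any stage $s$ is at most $32$.
\end{lemma}

\begin{proof}
Number the rounds consecutively through all stages. Let $\xi_{t,i}$, for $t\ge1$ and $i\in[n]$, be independent and uniform in $[0,1]$, and let round $t$ use the sets $F_j=\{i\in V_j\mid\xi_{t,i}<p_j\}$.

The \emph{prolonged run} uses the same random numbers, but in stage $s$ it ignores the while-condition and performs rounds forever. It coincides with the real run until the latter leaves the loop of stage $s$. From now on, all notation refers to the prolonged run. Let $B_t$ be the event that round $t$ is a quiet round of stage $s$. Let $Q_t$ be the value of $\sum_{j<s}p_j^2$ at the start of round $t$ if $B_t$ holds, and let $Q_t:=0$ otherwise. It suffices to prove
\begin{align}
\Pr[\text{$B_t$ holds and round $t$ starts with }\pi(s)\in V_1\cup\dots\cup V_{s-1}]&\le16\,\E[Q_t]\,,\label{eq:stay}\\
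\sum_{t\ge1}\E[Q_t]&\le2\,.\label{eq:drift}
\end{align}

For~\eqref{eq:stay}, condition on all random numbers of the positions other than $\pi(s)$. By induction over the steps of the run, they determine the sets $V_j\setminus\{\pi(s)\}$, the rates, the hits, and the ends of the stages. Indeed, a hit depends only on the rates and on the numbers of $\pi(1),\dots,\pi(s-1)$, and a stage $r<s$ ends as soon as $\pi(r)$ lies in no candidate set. In particular, $B_t$ and $Q_t$ are now fixed.

Suppose that $B_t$ holds, and let $2=b_0,b_1,\dots,b_h=a_j$ be the exponents that $V_j$ has had up to the start of round $t$. For $\pi(s)$ to lie in $V_j$ at that time, it must have been put into $F_j$ in each of the $h$ rounds in which $V_j$ was hit. These rounds are fixed, and the numbers of $\pi(s)$ are still independent and uniform. Since $b_k\ge2(b_{k+1}-b_k)$, the probability is at most
\[
2^{-(b_0+\dots+b_{h-1})}\le2^{-2(b_h-b_0)}=16p_j^2\,.
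\]
Summing over $j<s$ and removing the conditioning gives~\eqref{eq:stay}.

For~\eqref{eq:drift}, condition instead on everything before round $t$, and suppose that $B_t$ holds. By~\eqref{eq:hit}, $V_j$ is hit with probability at least $p_j(1-R)\ge p_j/2$. A hit increases $a_j$ by at least one and so lowers $R$ by at least $p_j/2$. The expected decrease of $R$ in this round is thus at least $Q_t/4$. Within stage $s$ the sum $R$ never increases, so its total decrease over the quiet rounds is at most $1/2$. Hence $\sum_t\E[Q_t]/4\le1/2$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
\HP{} has randomized query complexity $\Omega(n\log\log n)$. This holds even if the goal is only to query the string $z$.
\end{theorem}

A strategy that has identified the secret can query $z$ next, so we prove the second statement.

\paragraph{Hard Distribution.}
Choose $(z,\pi)$ uniformly from all $2^nn!$ secrets. By averaging over the random choices of the strategy (Yao's principle~\cite{Yao77}), it is enough to consider a deterministic strategy that eventually queries $z$ on every secret. Let $T$ be its number of queries up to and including the first query of $z$. We bound $\E[T]$ from below.

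\paragraph{The Decision Tree.}
Modify the strategy so that, after querying $z$, it asks the $n$ queries $z\oplus\{i\}$ and stops. Keep only those nodes of its decision tree that are visited for some secret. The tree is finite, and each secret leads to a leaf of depth $T+n$.

\paragraph{Candidate Sets.}
A \emph{literal} is a pair $(i,b)\in[n]\times\{0,1\}$, and $x$ \emph{satisfies} it if $x_i=b$. We view the secret as the sequence of literals $\lambda_j:=(\pi(j),z_{\pi(j)})$, $j\in[n]$. A query of score $s$ \emph{passes} the indices $j\le s$ and, if $s<n$, \emph{stops at} the index $s+1$. It \emph{reaches} $j$ if it passes $j$ or stops at $j$.

Consider a node and the answered queries on the path to it. Let $C_j$ be the set of literals that are satisfied by every query that passed $j$ and by no query that stopped at $j$. For each secret that visits the node we have $\lambda_j\in C_j$. Hence the \emph{density} $c_j:=|C_j|/(2n)$ lies in $(0,1]$. Call $j$ \emph{active} if it has been reached and the first query that reached $j$ stopped at $j$.

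\begin{lemma}\label{lem:sets}
The following statements hold.
\begin{compactenum}[(i)]
\item At every node, $\sum_{j\text{ active}}c_j\le1$.
\item At the leaf of a secret, $C_j=\{\lambda_j\}$ for all $j$. In particular, distinct secrets have distinct leaves.
\item The number $A$ of active indices at the leaf of a random secret is binomially distributed with parameters $n$ and $1/2$.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) Let $i<j$ be active. A query that stopped at $j$ passed $i$, so it satisfies all literals in $C_i$ and none in $C_j$. The sets of the active indices are therefore pairwise disjoint.

(ii) The query $z$ passes $j$, and $z\oplus\{\pi(j)\}$ stops at $j$. The only literal satisfied by the former and not by the latter is $\lambda_j$.

(iii) Fix $\pi$ and expose the bits $z_{\pi(1)},z_{\pi(2)},\dots$ in turn. The first $j-1$ bits determine whether a query reaches $j$, and also its score if it does not. So they determine the first query $x$ that reaches $j$. The index $j$ becomes active if and only if the next bit $z_{\pi(j)}$ differs from $x_{\pi(j)}$, which has conditional probability $1/2$.
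\end{proof}

\subsection{The Weight Function}

Let $g(c):=c\,\bigl(1+\frac12\ln\frac1c\bigr)$. The \emph{weight} of a node $v$ is
\[
W(v):=\prod_{j\text{ active}}g(c_j)\prod_{j\text{ not active}}c_j\,.
\]
The root has weight $1$. The plain product $\prod_jc_j$ is the probability that $n$ independent random literals lie in $C_1,\dots,C_n$, and a query merely divides it among the children. The function $g$ adds a factor for each active index, and at a leaf this factor is of order $\log n$. Our main lemma says that these factors build up slowly.

\begin{lemma}\label{lem:weight}
The weights of the children of any node $v$ sum to at most $5\,W(v)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:weight}}

For $c,u\in(0,1]$ we have
\begin{equation}\label{eq:g}
\frac{g(uc)}{g(c)}=u+\frac{u\ln(1/u)}{2+\ln(1/c)}\le\min\Bigl\{\frac{1+u}2\,,\;2u+c\Bigr\}\,.
\end{equation}
The first bound follows from $u\ln(1/u)\le1-u$. The second follows from $u\ln(1/u)=u\ln(1/c)+u\ln(c/u)\le u\ln(1/c)+c$.

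Let sets, densities, and activity refer to $v$. Let $\eps_j$ be the fraction of the literals in $C_j$ that the query at $v$ does not satisfy. Put $d_j:=c_j$ if $j$ is active and $d_j:=0$ otherwise. On moving to a child, the $j$th factor of $W$ is multiplied by at most
\[
\begin{cases}
1-\eps_j/2&\text{if the query passes $j$,}\\
2\eps_j+d_j&\text{if the query stops at $j$,}\\
1&\text{if the query does not reach $j$.}
\end{cases}
\]
To see this, note that in the three cases $c_j$ is multiplied by $1-\eps_j$, by $\eps_j$, and by $1$. This proves the claim for an index that is inactive at the child. For an index that is active at $v$, apply~\eqref{eq:g}. Finally, an index that becomes active has not been reached before, and the query stops at it. Then $c_j=1$ and $\eps_j=1/2$, and the factor changes from $1$ to $g(1/2)\le1=2\eps_j$.

Let $P_j:=\prod_{i\le j}(1-\eps_i/2)$, with $P_0=1$. Then $2\eps_jP_{j-1}=4(P_{j-1}-P_j)$. The query either stops at some $j\in[n]$ or passes all indices. By Lemma~\ref{lem:sets}(i), the total weight of the children divided by $W(v)$ is therefore at most
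\[
\sum_{j=1}^nP_{j-1}(2\eps_j+d_j)+P_n\;\le\;4(1-P_n)+\sum_{j=1}^nd_j+P_n\;\le\;5\,.
\]
This proves the lemma.\qed

\subsection{Concluding the Proof of Theorem~\ref{thm:lower}}

We argue as in the proof of Kraft's inequality. By Lemma~\ref{lem:weight}, the value $5^{-\mathrm{depth}(v)}W(v)$ of an inner node is at least the sum of the values of its children. The values of the leaves thus sum to at most $1$.

Let $K:=1+\frac12\ln(2n)$. By Lemma~\ref{lem:sets}(ii), each of the $2^nn!$ secrets has its own leaf, and the value of this leaf is $5^{-(T+n)}(2n)^{-n}K^A$. Hence
\begin{equation}\label{eq:kraft}
\E\bigl[5^{-(T+n)}K^A\bigr]\le\frac{(2n)^n}{2^nn!}\le e^n\,.
\end{equation}
We take logarithms and use Jensen's inequality together with $\E[A]=n/2$. This gives $\frac n2\ln K-(\E[T]+n)\ln5\le n$, and so
\[
\E[T]\ge\frac{n\ln K}{2\ln5}-2n=\Omega(n\log\log n)\,.
\]
Theorem~\ref{thm:lower} follows.\qed

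\medskip
The proof also covers strategies that are allowed to fail. Hoeffding's inequality gives $\Pr[A\le n/4]\le e^{-n/8}$, so Markov's inequality applied to~\eqref{eq:kraft} yields
\[
\Pr[T\le t]\le e^{-n/8}+e^n\,5^{t+n}K^{-n/4}\,.
\]
Any strategy can be continued until it queries $z$. On a uniformly random secret, it therefore finds $z$ within $\frac1{10}n\ln\ln n$ queries only with probability $e^{-\Omega(n)}$.

\end{document}
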